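\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[unicode,hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Dcount}[3]{D_{#1}(#2,#3)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Discrete Monotonicity in Arbitrary Rank]{Discrete Monotonicity in Arbitrary Rank:\\ Ellipsoids and Dimension-Free Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

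\subjclass[2020]{Primary 11H06, 52C07; Secondary 52A20, 05A20}
\keywords{discrete monotonicity, ellipsoids, Voronoi cells, residue classes, successive minima}

\begin{document}

\begin{abstract}
Malikiosis's discrete monotonicity property asks that the proportion of residue classes met by a convex set should not increase with the modulus. It is known for subgroups of rank at most two. We prove it for all ellipsoids, in every rank and for all moduli, and deduce the ellipsoidal case of Malikiosis's many-body strengthening of the Betke--Henk--Wills conjecture. For subgroups of full rank, we also prove the comparison of moduli $r$ and $s$ for every origin-symmetric convex set when $s\geq3r$, and for every convex set meeting more than half of the classes modulo $s$ when $s\geq r+4$. Finally, for every convex set, the number of classes missed modulo $r$, divided by $r$, is nondecreasing. None of these statements depends on the dimension.
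\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $K\subseteq\R^d$ be a convex body, let $\Lambda\subseteq\R^d$ be a full-rank lattice, and let $\lambda_1\leq\dots\leq\lambda_d$ be the successive minima of $(K-K)/2$ with respect to $\Lambda$. As a discrete form of Minkowski's second theorem, Betke, Henk, and Wills \cite{BetkeHenkWills1993} proposed the inequality
\begin{equation}\label{eq:bhw}
    \#(K\cap\Lambda)\leq\prod_{j=1}^{d}\left(\left\lfloor\frac{2}{\lambda_j}\right\rfloor+1\right)
\end{equation}
for $K=-K$, and verified it in the plane. Malikiosis removed the symmetry assumption from the conjecture and established it for $d\leq3$ \cite{Malikiosis2012} and for ellipsoids \cite{Malikiosis2013}. Weaker bounds valid for all $d$ appear in \cite{Henk2002,Malikiosis2012,Tointon2024,WangXue2026}.

Proofs of Minkowski's theorem rest on the fact that the volume of $K$ modulo $r\Gamma$, divided by $r^{\rank\Gamma}$, is nonincreasing in $r$ for every subgroup $\Gamma\leq\Lambda$ \cite{BambahWoodsZassenhaus1965}. To state the analogue for lattice points, put
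\begin{equation}\label{eq:D-definition}
    \Dcount{\Lambda}{K}{r\Gamma}:=\#\{x+r\Gamma:x\in K\cap\Lambda\}\qquad(r\in\Z_{>0}).
\end{equation}
Following \cite[Definition~4.2.1]{Malikiosis2012}, we say that $K$ has the \emph{discrete monotonicity property} with respect to $\Lambda$ if
\begin{equation}\label{eq:DMP}
    \frac{\Dcount{\Lambda}{K}{r\Gamma}}{r^{i}}\geq\frac{\Dcount{\Lambda}{K}{s\Gamma}}{s^{i}},\qquad i=\rank\Gamma,
\end{equation}
for all $\Gamma\leq\Lambda$ and all positive integers $r\leq s$. This property implies \eqref{eq:bhw} \cite[Theorem~4.2.1]{Malikiosis2012}. Inequality \eqref{eq:DMP} is trivial when $r\mid s$. For other moduli, the obstacle is that lattice-point counts, unlike volumes, are not homogeneous. Xue \cite{Xue2026} recently proved \eqref{eq:DMP} for all compact convex sets when $i\leq2$, by a planar argument. Our main result has no restriction on the rank or on the moduli.

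\begin{theorem}[Discrete monotonicity for ellipsoids]\label{thm:main}
Every ellipsoid in $\R^d$, with arbitrary center, has the discrete monotonicity property with respect to every lattice.
\end{theorem}

Malikiosis also formulated a version of \eqref{eq:bhw} for several bodies, designed for induction on the dimension, and proved it for $d\leq2$ \cite[Conjecture~3.2.1]{Malikiosis2012}. Theorem~\ref{thm:main} gives this conjecture in every dimension for ellipsoids, which need not have the same shape. The case of one body recovers \eqref{eq:bhw} for ellipsoids \cite{Malikiosis2013}.

\begin{corollary}[Several ellipsoids]\label{cor:many}
Let $e_1,\dots,e_d$ be a basis of $\Lambda$, put $\Lambda_j=\Z e_1+\dots+\Z e_j$ and $\Lambda_0=\{0\}$, and let $q_1\geq\dots\geq q_{d+1}$ be positive integers. Suppose that ellipsoids $E_1,\dots,E_n\subseteq\R^d$ satisfy
\begin{align}
    (E_m-E_m)\cap q_j(\Lambda\setminus\Lambda_{j-1})&=\varnothing\qquad(1\leq m\leq n,\ 1\leq j\leq d),\label{eq:own}\\
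    (E_l-E_m)\cap q_{d+1}\Lambda&=\varnothing\qquad(l\neq m).\label{eq:mutual}
\end{align}
Then $\sum_{m=1}^{n}\#(E_m\cap\Lambda)\leq q_1\cdots q_d$.
\end{corollary}

For other convex sets, the same method proves \eqref{eq:DMP} in two ranges of moduli that are independent of the dimension.

\begin{theorem}[Dimension-free comparisons]\label{thm:comparisons}
Let $K\subseteq\R^d$ be compact and convex, let $\Gamma\leq\Lambda$ have rank $d$, and let $r<s$ be positive integers. Then
\begin{equation}\label{eq:difference}
    \frac{1}{r^d}\,D_{\Lambda}\Bigl(\frac{r}{s-r}(K-K),\,r\Gamma\Bigr)\geq\frac{\Dcount{\Lambda}{K}{s\Gamma}}{s^d}.
\end{equation}
Moreover, \eqref{eq:DMP} holds in each of the following cases:
\begin{enumerate}
    \item[(i)] $K=-K$ and $s\geq3r$;
    \item[(ii)] $\Dcount{\Lambda}{K}{s\Lambda}>s^d/2$ and $s\geq r+4$.
\end{enumerate}
\end{theorem}

Our last result applies to all convex sets, subgroups, and moduli. For $\Gamma$ of rank $i$, put
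\begin{equation}\label{eq:M-definition}
    M(r):=r^i\Dcount{\Lambda}{K}{\Gamma}-\Dcount{\Lambda}{K}{r\Gamma}.
\end{equation}
This is the number of classes modulo $r\Gamma$ that $K$ misses inside the $\Gamma$-cosets that it meets. Inequality \eqref{eq:DMP} says that $M(r)/r^i$ is nondecreasing, while \cite[Lemma~2.4]{Malikiosis2012} implies that $M(r)$ is nondecreasing. We gain one power of $r$ in every rank.

\begin{theorem}[Growth of missing classes]\label{thm:missing}
For every compact convex set $K\subseteq\R^d$ and every subgroup $\Gamma\leq\Lambda$, the sequence $M(r)/r$ is nondecreasing.
\end{theorem}

These results do not decide \eqref{eq:DMP} for general convex sets and consecutive moduli in rank at least three, and they do not decide \eqref{eq:bhw} for general convex bodies.

To restore homogeneity, we attach a copy of one set $S$ to each lattice point of $K$. If $S$ is injective modulo the lattice, residue counts become quotient volumes without any error term, and \eqref{eq:DMP} follows from an inclusion between thickened sets (Lemma~\ref{lem:transfer}). For an ellipsoid we take the Voronoi cell in the metric of that ellipsoid. The thickened set is then star-shaped, although it is usually not convex (Section~\ref{sec:ellipsoids}). For Theorem~\ref{thm:comparisons} we choose $S$ inside a homothetic copy of $K$ (Section~\ref{sec:cells-inside}). Theorem~\ref{thm:missing} needs a different argument. We follow a line in both directions from each missing class and obtain two injections between the missing classes at consecutive moduli (Section~\ref{sec:missing}).

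\section{Preliminaries}\label{sec:preliminaries}

Let $L$ be a lattice of rank $k\geq1$, and normalize volume in $V=\lin_{\R}L$ so that $\det L=1$. For a finite set $A\subseteq L$ and a subgroup $L'\leq L$, write
$$N(A,L'):=\#\{a+L':a\in A\}.$$
The set $A$ is \emph{lattice-convex} if $A=\conv(A)\cap L$. We order $L$ lexicographically with respect to a fixed basis. This order is invariant under translations.

Subgroups of lower rank are handled by slicing, as in \cite[Lemma~2.1]{Xue2026}. Given $\Gamma\leq\Lambda$, pick a representative $z_\xi$ of each of the finitely many cosets $\xi\in\Lambda/\Gamma$ that meet $K$, and put $A_\xi=(K-z_\xi)\cap\Gamma$. These sets are nonempty and lattice-convex in $\Gamma$. Each class modulo $r\Gamma$ lies in a single coset of $\Gamma$, so
\begin{equation}\label{eq:slices}
    \Dcount{\Lambda}{K}{r\Gamma}=\sum_{\xi}N(A_\xi,r\Gamma),\qquad M(r)=\sum_{\xi}\bigl(r^i-N(A_\xi,r\Gamma)\bigr).
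\end{equation}
If $\Gamma=\{0\}$, the first sum does not depend on $r$ and the second vanishes. We may therefore assume that $i\geq1$.

For a bounded Borel set $X\subseteq V$ and a full-rank lattice $L'\subseteq V$, let $\vol(X/L')$ be the volume of the image of $X$ in $V/L'$. This quantity is monotone under inclusion, is unchanged by translations of $X$, and satisfies
\begin{equation}\label{eq:homogeneity}
    \vol(tX/tL')=t^k\vol(X/L')\qquad(t>0).
\end{equation}
A \emph{partial cell} is a bounded Borel subset of $V$ containing at most one point of each coset of $L$. It is a \emph{cell} if it contains exactly one point of each coset. Every cell has volume one.

\begin{lemma}[Selection of a partial cell]\label{lem:selection}
Every bounded Borel set $X\subseteq V$ contains a partial cell $S$ with $S+L=X+L$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a half-open fundamental parallelepiped of $L$, and let $X_1,\dots,X_n$ be the nonempty sets of the form $X\cap(z+\Pi)$ with $z\in L$. Each $X_j$ is a partial cell. The set
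$$S=\bigcup_{j=1}^{n}\Bigl(X_j\setminus\bigcup_{l<j}(X_l+L)\Bigr)$$
has the required properties.
\end{proof}

Estimating lattice-point counts by thickening the points is a classical device; see \cite{Tointon2024} for its use in connection with \eqref{eq:bhw}. We need the following exact form.

\begin{lemma}[Transfer between moduli]\label{lem:transfer}
Let $A,B\subseteq L$ be finite, let $S,S'$ be partial cells of the same positive volume, and let $r,s$ be positive integers. Suppose that
\begin{equation}\label{eq:inclusion}
    \frac{r}{s}(A+S)\subseteq B+S'+w
\end{equation}
for some $w\in V$. Then every subgroup $L'\leq L$ of rank $k$ satisfies
$$\frac{N(B,rL')}{r^k}\geq\frac{N(A,sL')}{s^k}.$$
\end{lemma}

\begin{proof}
Let $A_0\subseteq A$ contain one point from each class modulo $sL'$ that meets $A$. The sets $A_0+S$ and $A+S$ have the same image modulo $sL'$. Suppose that $a+\sigma\equiv a'+\sigma'\pmod{sL'}$ with $a,a'\in A_0$ and $\sigma,\sigma'\in S$. Then $\sigma-\sigma'\in L$, so $\sigma=\sigma'$, and hence $a=a'$. Consequently,
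$$\vol\bigl((A+S)/sL'\bigr)=N(A,sL')\vol(S).$$
In the same way, $\vol((B+S')/rL')=N(B,rL')\vol(S')$. Now \eqref{eq:homogeneity} and \eqref{eq:inclusion} give
$$\Bigl(\frac rs\Bigr)^{k}N(A,sL')\vol(S)=\vol\Bigl(\frac rs(A+S)\Big/rL'\Bigr)\leq N(B,rL')\vol(S').$$
It remains to cancel the common volume of $S$ and $S'$.
\end{proof}

\section{Voronoi cells and ellipsoids}\label{sec:ellipsoids}

Fix a Euclidean norm $|\cdot|$ on $V$. For $y\in V$, let $\nu(y)$ be the point of $L$ nearest to $y$, taking the lexicographically smallest one if there are several. Then $\nu(y+z)=\nu(y)+z$ for all $z\in L$. Thus the half-open Voronoi cell $S_0:=\nu^{-1}(0)$ is a cell, and
\begin{equation}\label{eq:preimage}
    A+S_0=\nu^{-1}(A)\qquad(A\subseteq L).
\end{equation}

The next lemma shows that the nearest lattice point cannot move away from a point $c$ when $y$ moves toward $c$. Monotonicity of this kind along rays also underlies Edelsbrunner's acyclicity theorem \cite{Edelsbrunner1990}.

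\begin{lemma}[Star-shaped thickening]\label{lem:star}
Let $c\in V$, let $\rho\geq0$, and put $A=\{a\in L:|a-c|\leq\rho\}$. Then
$$(1-t)c+t(A+S_0)\subseteq A+S_0\qquad(0\leq t\leq1).$$
\end{lemma}

\begin{proof}
We may assume that $t<1$. Take $y\in A+S_0$ and put
$$y'=(1-t)c+ty,\qquad a=\nu(y),\qquad a'=\nu(y').$$
By \eqref{eq:preimage}, we have $a\in A$. The function
$$\varphi(x)=|x-a'|^2-|x-a|^2$$
is affine. The definition of $\nu$ gives $\varphi(y)\geq0$ and $\varphi(y')\leq0$. Therefore
$$(1-t)\varphi(c)=\varphi(y')-t\varphi(y)\leq0,$$
which means that $|a'-c|\leq|a-c|\leq\rho$. Hence $a'\in A$, and \eqref{eq:preimage} gives $y'\in A+S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a Euclidean norm on $\R^d$ in which the given ellipsoid $K$ is a ball. Let $\Gamma\leq\Lambda$ have rank $i\geq1$, and let $r\leq s$. We apply the preceding construction to $L=\Gamma$, with the norm restricted to $V=\lin_{\R}\Gamma$.

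For each coset $\xi$ in \eqref{eq:slices}, the section $(K-z_\xi)\cap V$ is a ball in $V$, possibly of radius zero. Let $c_\xi$ be its center. Its points in $\Gamma$ are exactly the points of $A_\xi$. Lemma~\ref{lem:star} with $t=r/s$ gives
$$\frac rs(A_\xi+S_0)\subseteq A_\xi+S_0-\Bigl(1-\frac rs\Bigr)c_\xi.$$
By Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:slice-comparison}
    \frac{N(A_\xi,r\Gamma)}{r^i}\geq\frac{N(A_\xi,s\Gamma)}{s^i}.
\end{equation}
Summing over $\xi$ proves \eqref{eq:DMP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
We use the chain of comparisons from \cite[proof of Theorem~4.2.1]{Malikiosis2012}, with one additional step in rank $d$. Let $E$ be one of the ellipsoids, and let $1\leq j\leq d$. By \eqref{eq:own}, two lattice points of $E$ that are congruent modulo $q_j\Lambda_j$ are congruent modulo $q_j\Lambda_{j-1}$. Together with Theorem~\ref{thm:main}, this gives
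$$\Dcount{\Lambda}{E}{q_j\Lambda_{j-1}}=\Dcount{\Lambda}{E}{q_j\Lambda_j}\leq\Bigl(\frac{q_j}{q_{j+1}}\Bigr)^{j}\Dcount{\Lambda}{E}{q_{j+1}\Lambda_j}.$$
For $j=1$, the left side equals $\#(E\cap\Lambda)$. Combining the $d$ inequalities, we obtain
$$\#(E\cap\Lambda)\leq q_1\cdots q_d\,\frac{\Dcount{\Lambda}{E}{q_{d+1}\Lambda}}{q_{d+1}^{\,d}}.$$
By \eqref{eq:mutual}, each of the $q_{d+1}^{\,d}$ classes modulo $q_{d+1}\Lambda$ meets at most one of the ellipsoids. The fractions on the right therefore have sum at most one.
\end{proof}

\begin{remark}\label{rem:equality}
The equality cases for ellipsoids are the same as those found by Xue \cite{Xue2026} in rank two, and the same divisibility argument applies. For $r<s$, equality in \eqref{eq:DMP} holds if and only if $M(s)=0$. Indeed, equality and \eqref{eq:slice-comparison} force
$$s^iN(A_\xi,(s-1)\Gamma)=(s-1)^iN(A_\xi,s\Gamma)$$
for every $\xi$. Thus $s^i$ divides the positive integer $N(A_\xi,s\Gamma)\leq s^i$, and $M(s)=0$. Conversely, Theorem~\ref{thm:main} gives $0\leq M(r)/r^i\leq M(s)/s^i$, so $M(s)=0$ implies equality.
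\end{remark}

\section{Cells inside a convex set}\label{sec:cells-inside}

In this section $L=\Lambda$ and $A=K\cap\Lambda$. Theorem~\ref{thm:comparisons} is trivial when $A=\varnothing$, so we assume that $A$ is nonempty. For \eqref{eq:difference} we use a partial cell whose volume may be exponentially small in $d$. This causes no loss, since the volume cancels in Lemma~\ref{lem:transfer}. For case (ii) we need a full cell. We obtain it by a standard digit expansion; compare the approximation of the covering radius in \cite{GuruswamiMicciancioRegev2005}.

\begin{lemma}[Covering from residues]\label{lem:covering}
Let $s\geq2$. If $0\in A$ and $N(A,s\Lambda)>s^d/2$, then
$$\frac{2}{s-1}K+\Lambda=\R^d.$$
\end{lemma}

\begin{proof}
For $z\in\Lambda$, each of the sets $A$ and $z-A$ meets more than half of the classes modulo $s\Lambda$. They meet a common class, so $z\in A+A+s\Lambda$. Hence $\Lambda=A+A+s\Lambda$. Substituting this identity into itself gives
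$$\Lambda=\sum_{j=0}^{n-1}s^j(A+A)+s^n\Lambda\qquad(n\geq1).$$
Since $K$ is convex and contains the origin, it follows that
$$s^{-n}\Lambda\subseteq\Bigl(2\sum_{j=1}^{n}s^{-j}\Bigr)K+\Lambda\subseteq\frac{2}{s-1}K+\Lambda.$$
The set on the right is closed, and the union of the lattices $s^{-n}\Lambda$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparisons}]
We begin with \eqref{eq:difference}. Put
$$t=\frac{r}{s-r},\qquad B=t(K-K)\cap\Lambda.$$
Adding a sufficiently small ball to $K$ changes neither $A$ nor $B$, so we may assume that $K$ has nonempty interior. By Lemma~\ref{lem:selection}, there is a partial cell $S\subseteq tK$ with $S+\Lambda=tK+\Lambda$. It has positive volume, since its lattice translates cover $tK$.

Every $y\in tK$ can be written as $y=b+\sigma$ with $b\in\Lambda$ and $\sigma\in S$. Here $b=y-\sigma\in t(K-K)$, so $tK\subseteq B+S$. By convexity and the choice of $t$,
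$$\frac rs(A+S)\subseteq\frac rs(1+t)K=tK\subseteq B+S.$$
Lemma~\ref{lem:transfer} with $S'=S$ and $L'=\Gamma$ proves \eqref{eq:difference}.

In case (i) we have $2t\leq1$, and so $t(K-K)=2tK\subseteq K$. Thus \eqref{eq:difference} implies \eqref{eq:DMP}.

In case (ii), translate $K$ by a lattice vector so that $0\in A$, and put $\tau=2/(s-1)$. Lemmas~\ref{lem:covering} and~\ref{lem:selection} give a cell $S\subseteq\tau K$. Let $y\in(r/s)(A+S)$, and choose $\sigma\in S$ with $y+\sigma\in\Lambda$. Then
$$y+\sigma\in\Bigl(\frac rs(1+\tau)+\tau\Bigr)K=\frac{r(s+1)+2s}{s(s-1)}\,K.$$
Since $r\leq s-4$, the numerator is at most $s^2-s-4<s(s-1)$. Therefore $y+\sigma\in A$, and we have shown that
$$\frac rs(A+S)\subseteq A+(-S).$$
The set $-S$ is also a cell. Lemma~\ref{lem:transfer} with $B=A$, $S'=-S$, and $L'=\Gamma$ proves \eqref{eq:DMP}.
\end{proof}

\section{Missing classes and free segments}\label{sec:missing}

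Let $A$ be a nonempty finite lattice-convex subset of a lattice $L$ of rank $k\geq1$. By adding a small ball to $\conv(A)$, we obtain a convex body $P\subseteq V$ with $P\cap L=A$. For a positive integer $q$, let
$$H_q:=\{u\in L/qL:u\cap P=\varnothing\}$$
be the set of missing classes. We regard each class as a subset of $V$.

Fix $v\in V$ whose coordinates in a basis of $L$ are linearly independent over $\mathbb{Q}$. By Kronecker's theorem, every half-line in direction $v$ or $-v$ has dense image in $V/qL$. For $u\in H_q$, the set
$$T(u):=\{t\in\R:(u+tv)\cap P\neq\varnothing\}$$
therefore contains both positive and negative numbers. It is closed because $P+qL$ is closed, and it does not contain zero. Write
$$\bigl(-a_q(u),\,b_q(u)\bigr)$$
for the component of $\R\setminus T(u)$ containing zero. This interval describes the maximal open segment in direction $v$ through a point of $u$ that avoids $P+qL$. We record the position of $u$ on that segment by
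\begin{equation}\label{eq:position}
    p_q(u):=\frac{q\,a_q(u)}{a_q(u)+b_q(u)}\in(0,q).
\end{equation}

Malikiosis \cite[Lemmas~2.3 and~2.4]{Malikiosis2012} passes from a missing class at one modulus to a missing class at a larger modulus by choosing a suitable representative near the convex set. We choose two representatives, one for each end of the free segment, and keep track of their positions.

\begin{lemma}[Two injections]\label{lem:injections}
Let $r\geq1$ and $s=r+1$. There are injective maps $f,g\colon H_r\to H_s$ such that
$$p_s(f(u))\leq p_r(u),\qquad p_s(g(u))\geq p_r(u)+1\qquad(u\in H_r).$$
\end{lemma}

\begin{proof}
Let $u\in H_r$, and put $a=a_r(u)$ and $b=b_r(u)$. Since $-a\in T(u)$ and $P$ is bounded, the set of points $x\in u$ with $x-av\in P$ is finite and nonempty. Let $x$ be its lexicographically smallest point, and define $f(u)=x+sL$.

Suppose that $x+sz+tv\in P$ for some $z\in L$ and $t\in\R$. Convexity gives
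$$x+rz+\frac{rt-a}{s}\,v=\frac rs(x+sz+tv)+\frac1s(x-av)\in P.$$
Since $x+rz\in u$, the number $(rt-a)/s$ lies outside $(-a,b)$. Equivalently,
\begin{equation}\label{eq:alternatives}
    t\leq-a\qquad\text{or}\qquad t\geq\frac{a+sb}{r}.
\end{equation}
In particular, $t\neq0$, so $f(u)\in H_s$. The value $t=-a$ occurs for $z=0$. Hence \eqref{eq:alternatives} gives
\begin{equation}\label{eq:new-segment}
    a_s(f(u))=a,\qquad a_s(f(u))+b_s(f(u))\geq a+\frac{a+sb}{r}=\frac sr(a+b).
\end{equation}
Substitution in \eqref{eq:position} yields $p_s(f(u))\leq p_r(u)$.

To prove injectivity, suppose that $f(u)=f(u')$, and let $x\in u$ and $x'\in u'$ be the chosen points. Then $x'=x+sz$ for some $z\in L$, and \eqref{eq:new-segment} shows that $a_r(u')=a_r(u)=a$. If $z\neq0$, we may interchange $u$ and $u'$ so that $z$ is lexicographically negative. Both $x-av$ and $x+sz-av$ lie in $P$, so $x+rz-av$ does too. But $x+rz$ belongs to $u$ and precedes $x$, contrary to the choice of $x$. Thus $x=x'$ and $u=u'$.

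Finally, repeat the construction with $-v$ in place of $v$. This interchanges $a_q$ and $b_q$, and so replaces $p_q$ by $q-p_q$. We obtain an injection $g\colon H_r\to H_s$ with
$$s-p_s(g(u))\leq r-p_r(u),$$
which is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:missing}]
By \eqref{eq:slices}, it is enough to prove that $|H_s|\geq(s/r)|H_r|$ for $s=r+1$ and every nonempty finite lattice-convex set. The positions $p_r(u)$ lie in $(0,r)$. Hence there is an integer $j\in\{0,\dots,r-1\}$ such that
$$J:=\{u\in H_r:j\leq p_r(u)<j+1\}$$
has at least $|H_r|/r$ elements. Put
$$J_-=\{u\in H_r:p_r(u)<j+1\},\qquad J_+=\{u\in H_r:p_r(u)\geq j\}.$$
These sets have union $H_r$ and intersection $J$. By Lemma~\ref{lem:injections}, we have $p_s<j+1$ on $f(J_-)$ and $p_s\geq j+1$ on $g(J_+)$. The two images are therefore disjoint, and
$$|H_s|\geq|J_-|+|J_+|=|H_r|+|J|\geq\frac{r+1}{r}\,|H_r|.$$
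Summing over the slices in \eqref{eq:slices} gives $M(r+1)/(r+1)\geq M(r)/r$.
\end{proof}

\end{document}
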